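\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp Threshold for Quantum Proofs with Non-Negative Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

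\begin{document}
\maketitle

\begin{abstract}
Jeronimo and Wu (2024) asked how far the gap between completeness $c$ and soundness $s$ can be amplified for quantum proofs with non-negative amplitudes. With a single proof, the resulting class $\QMA^+_{c,s}$ is known to equal $\NEXP$ for some constants $c>s$ and to equal $\QMA$ when $c>4s$. We locate the transition exactly. For constant parameters, $\QMA^+_{c,s}=\NEXP$ when $c<\min\{1,2s\}$, and $\QMA^+_{c,s}\subseteq\PSPACE$ in every other case. Our protocol for $\NEXP$ achieves completeness $1-2^{-\poly(n)}$ and soundness $\frac12+1/\poly(n)$. These parameters previously required multiple unentangled proofs, and two independent runs of the protocol strengthen the recent two-proof theorem of Miyamoto (2026). The same construction shows that non-negative principal component analysis is $\NP$-hard to approximate within any factor below $2$, even for projection matrices, so that keeping the positive part of a top eigenvector is an optimal algorithm unless $\mathsf{P}=\NP$.
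\end{abstract}

\section{Introduction}

The power of a quantum proof system depends on which states the prover is forbidden to send. The best-known restriction is that the proof consist of two unentangled parts. This gives the class $\QMA(2)$, whose position between $\QMA$ and $\NEXP$ is a long-standing open problem. As a way to approach it, Jeronimo and Wu \cite{JW23} introduced proofs whose amplitudes in the computational basis are non-negative. A promise problem belongs to $\QMA^+_{c,s}$ if it has a polynomial-time quantum verifier that behaves as follows.
\begin{itemize}
\item On a yes-instance, some unit vector $x\ge0$ is accepted with probability at least $c$.
\item On a no-instance, every unit vector $x\ge0$ is accepted with probability at most $s$.
\end{itemize}
When the proof is a tensor product of $K$ such vectors, we write $\QMA^+_{c,s}(K)$.\footnote{Circuits consist of NOT, Toffoli, Hadamard and $\mathrm{diag}(1,\sqrt{-1})$ gates. The choice of a universal gate set matters only in the boundary cases $c=1$ and $c=2s$ of Theorem~\ref{thm:phase}.}

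For most proof systems, repetition makes the values of $c$ and $s$ irrelevant. Here that argument fails, since measuring one part of a non-negative proof can create signs in the rest. Indeed, Bassirian, Fefferman and Marwaha found that the class depends drastically on these parameters.

\begin{proposition}[\cite{BFM24}]
There are constants with $1<c/s<4$ for which $\QMA^+_{c,s}=\NEXP$. For constants $0<s<c<1$ with $c/s>4$, we have $\QMA^+_{c,s}=\QMA$.
\end{proposition}

\noindent
How large a gap is compatible with capturing $\NEXP$ was asked in \cite{JW24} and again in \cite{Miy26}. The strongest answers so far use several proofs.

\begin{proposition}[\cite{JW24,Miy26}]\label{prop:prior}
We have $\NEXP=\QMA^+_{c,s}(3)$ with $c=1-2^{-\poly(n)}$ and $s=\frac12+1/\poly(n)$. We also have $\NEXP=\QMA^+_{c,s}(2)$ with $c=1-1/\poly(n)$ and $s=\frac14+1/\poly(n)$.
\end{proposition}

\noindent
The first statement is due to Jeronimo and Wu \cite{JW24}, who need only one of the three proofs to be non-negative. The second is due to Miyamoto \cite{Miy26}, and improves on the soundness of roughly $\frac79$ in \cite{JW23}. All of these protocols compare unentangled proofs with one another. For a single proof, \cite{Miy26} observes that the completeness in \cite{BFM24} can be brought close to $1$ while the soundness stays at some constant below $1$, and \cite{JW24} leaves open whether even the two-proof gap of \cite{JW23} can be reached.

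Behind the single-proof class is a classical optimization problem. Let $M$ be the real part of the verifier's acceptance operator, so that $0\preceq M\preceq I$. The best acceptance probability is
\[
\lambda^+(M):=\max_{\|x\|=1,\ x\ge0}x^\top Mx .
\]
Computing this quantity is the problem of \emph{non-negative principal component analysis (PCA)} \cite{MR16}. It has the following folklore approximation. We write $v^+$ and $v^-$ for the entrywise positive and negative parts of $v$.

\begin{proposition}\label{prop:two}
If $M\succeq0$ is real, then $\frac12\lambda_{\max}(M)\le\lambda^+(M)\le\lambda_{\max}(M)$.
\end{proposition}
\begin{proof}
Choose the sign of a unit top eigenvector $v$ so that $\|v^+\|^2\ge\frac12$. Since $M\succeq\lambda_{\max}(M)vv^\top$, the vector $v^+/\|v^+\|$ has value at least $\lambda_{\max}(M)\|v^+\|^2$. The upper bound is immediate.
\end{proof}

\noindent
Computing $\lambda^+$ exactly is $\NP$-hard \cite{MK87}, and the logarithmic-size protocol of \cite{BFM24} gives hardness of approximation within some constant larger than $1$. For Gaussian random matrices, \cite{BKW20} gives evidence that no efficient algorithm can certify an asymptotically better bound than $\lambda_{\max}$.

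These results leave two questions. The first is about approximation algorithms.
\begin{enumerate}
\item[1.] Can a polynomial-time algorithm improve on the factor $2$ in Proposition~\ref{prop:two}?
\end{enumerate}
We show that it cannot, unless $\mathsf P=\NP$. The second is the amplification question for one proof.
\begin{enumerate}
\item[2.] For which constants $0<s<c\le1$ does $\QMA^+_{c,s}$ equal $\NEXP$?
\end{enumerate}
We answer this completely. Unless $\PSPACE=\NEXP$, equality holds \emph{if and only if} $c<\min\{1,2s\}$. The main step is to prove that
\[
\NEXP=\QMA^+_{1-2^{-p(n)},\ 1/2+1/p(n)}
\]
for every polynomial $p\ge4$. This implies both parts of Proposition~\ref{prop:prior}. It removes two of the three proofs from the first part, and it makes the completeness error in the second exponentially small. It also shows that the phenomenon found in \cite{JW24,Miy26}, where a protocol for $\NEXP$ comes within an inverse polynomial of not needing non-negativity at all, occurs without any promise of unentanglement.

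\subsection{Organization}

Section~\ref{sec:gaussian} turns a formula into a space of functions that contains a $\pm1$-valued function if the formula is satisfiable, and whose members all resemble mixtures of centered Gaussians if it is far from satisfiable. Section~\ref{sec:pca} converts this into a statement about signs and answers the first question. Section~\ref{sec:protocol} implements the construction as a quantum verifier. Section~\ref{sec:phase} proves the matching upper bounds and answers the second question.

\section{Reduction to Nearly Gaussian Subspaces}\label{sec:gaussian}

Let $\Phi$ be a 3CNF formula with clause set $U$. Position $\nu\in[3]$ of clause $u$ holds a variable $i(u,\nu)$ and a sign $\sigma(u,\nu)$. Variables may repeat within a clause. A $\pm1$ assignment $x$ satisfies $u$ if $\sigma(u,\nu)x_{i(u,\nu)}=1$ for some $\nu$. We call $\Phi$ \emph{$\kappa$-unsatisfiable} if every assignment violates at least a $\kappa$ fraction of the clauses.

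Let $A$ be the set of $3\times3$ sign matrices $a=(a_{\nu\mu})$ in which at least one row has product $+1$. We call these \emph{labels}, and we put $R:=|A|=448$.

\begin{definition}[Consistent arrays]
Let $\sB_1$ be the space of functions $b:U\times A\to\RR$ for which there are real numbers $w_0$ and $w_{i\mu}$ with
\begin{equation}\label{eq:consistent}
\sum_{a\in A}b(u,a)=w_0,\qquad \sum_{a\in A}b(u,a)\,a_{\nu\mu}=\sigma(u,\nu)\,w_{i(u,\nu)\mu}\qquad\text{for all }u,\nu,\mu .
\end{equation}
Given $k\ge1$, let $Q:=U^k$, $\Lambda:=A^k$ and $\sB:=\sB_1^{\otimes k}$. We view $b\in\sB$ as a map $u\mapsto b(u)$ from $Q$ to $\RR^\Lambda$, with norm $\|b\|^2:=\EE_{u}\|b(u)\|_2^2$ for uniform $u\in Q$.
\end{definition}

\begin{definition}[Random signs]
Identify $\Lambda$ with a subset of the field of order $2^{9k}$. Given $t\ge2$, let $\code(a)\in\Omega:=\mathbb F_2^{9kt}$ be $(1,a,\dots,a^{t-1})$ written in a basis over $\mathbb F_2$. For $\omega\in\Omega$ define $y(\omega)\in\{\pm1\}^\Lambda$ by $y_a(\omega):=(-1)^{\code(a)\cdot\omega}$.
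\end{definition}

\noindent
Any $t$ distinct codewords are linearly independent, by the Vandermonde determinant. So for uniform $\omega$ the entries of $y$ are unbiased and $t$-wise independent, as in the standard construction of \cite{ABI86}. Some bit equals $1$ in every codeword, so $y$ and $-y$ have the same law.

Throughout, we write
\[
\psi(x):=x|x|,
\]
so that $\sum_j\psi(v_j)=\|v^+\|^2-\|v^-\|^2$. The aim of this section is the following dichotomy.

\begin{theorem}\label{thm:gaussian}
Let $\kappa,\eta\in(0,1)$, $k=\lceil(16R/\kappa)^2\eta^{-12}\rceil$ and $t=2\lceil4\eta^{-4}\rceil$.
\begin{enumerate}
\item[(a)] If $\Phi$ is satisfiable, there is $b\in\sB$ for which every $b(u)$ is a standard basis vector.
\item[(b)] If $\Phi$ is $\kappa$-unsatisfiable, then for all $b\in\sB$ and $\alpha\in\RR$,
\[
\big|\EE\,\psi(\alpha+\la b(u),y\ra)-\EE\,\psi(\alpha+\la b(u),g\ra)\big|\le5\eta\,(\alpha^2+\|b\|^2).
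\]
Here $u\in Q$ is uniform, $g\in\RR^\Lambda$ is a standard Gaussian vector, and $u,y,g$ are independent.
\end{enumerate}
\end{theorem}

Part (b) is a central limit theorem, so we first show that $b(u)$ rarely has a large entry.

\begin{lemma}\label{lem:two-entries}
Suppose $\Phi$ is $\kappa$-unsatisfiable and $b\in\sB_1$. For at least a $\kappa$ fraction of $u\in U$, the vector $b(u,\cdot)$ has two entries of magnitude at least $|w_0|/(2R)$.
\end{lemma}
\begin{proof}
The case $w_0=0$ is trivial, so rescale to $w_0=1$. Put $x_i:=\prod_\mu\sgn(w_{i\mu})$, with $\sgn(0)=1$. Suppose that $u$ has a label $a^*$ with $|b(u,a)|<1/(2R)$ for all $a\ne a^*$. By \eqref{eq:consistent},
\[
\big|\sigma(u,\nu)w_{i(u,\nu)\mu}-a^*_{\nu\mu}\big|=\Big|\sum_{a\neq a^*}b(u,a)(a_{\nu\mu}-a^*_{\nu\mu})\Big|<1 .
\]
Taking signs and multiplying over $\mu$ gives $\sigma(u,\nu)x_{i(u,\nu)}=\prod_\mu a^*_{\nu\mu}$. This equals $1$ for some $\nu$, so $x$ satisfies $u$. Every clause that $x$ violates therefore has two large entries.
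\end{proof}

\begin{lemma}\label{lem:spread}
Suppose $\Phi$ is $\kappa$-unsatisfiable, $b\in\sB$ and $\|b\|=1$. For every $\tau>0$,
\[
\PP_u\big[\|b(u)\|_\infty\ge\tau\big]\le\frac{16R}{\kappa\tau\sqrt k}.
\]
\end{lemma}
\begin{proof}
Put $\tau':=\tau/(4R)$, and call $a\in A^k$ \emph{heavy} at $u$ if $|b(u,a)|\ge\tau'$. Call $j\in[k]$ \emph{split} at $u$ if two labels that are heavy at $u$ differ in coordinate $j$ and nowhere else.

Choose one such pair for each split coordinate. These pairs are the edges of a forest on the heavy labels, because along a cycle some coordinate would change exactly once. Hence at most $\|b(u)\|_2^2/\tau'^2$ coordinates are split at $u$. For uniform $j$ and $u$, Markov's inequality gives, for any $L>0$,
\[
\rho:=\PP[j\text{ is split at }u]\le\frac1L+\frac{L}{\tau'^2k}.
\]
With $L=\tau'\sqrt k$ we obtain $\rho\le8R/(\tau\sqrt k)$.

Now suppose that $|b(u,a)|\ge\tau$ and that $j$ is not split at $u$. Fixing all coordinates of $u$ and $a$ except the $j$th leaves an element of $\sB_1$ with $|w_0|\ge\tau-R\tau'\ge\tau/2$. Let $u'$ be $u$ with its $j$th coordinate resampled. By Lemma~\ref{lem:two-entries}, $j$ is split at $u'$ with probability at least $\kappa$. The pair $(j,u')$ is uniform when $(j,u)$ is, so
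\[
\kappa\cdot\PP\big[\|b(u)\|_\infty\ge\tau\text{ and }j\text{ is not split at }u\big]\le\rho .
\]
The probability in the statement is thus at most $\rho+\rho/\kappa\le2\rho/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
For (a), let $x$ satisfy $\Phi$. Give clause $u$ the label with entries $a_{\nu\mu}=\sigma(u,\nu)x_{i(u,\nu)}$. The indicator of this labeling satisfies \eqref{eq:consistent} with $w_0=1$ and $w_{i\mu}=x_i$. Its $k$th tensor power is the required $b$.

For (b), by homogeneity we may assume $\|b\|=1$. Both $\la b(u),y\ra$ and $\la b(u),g\ra$ are then symmetric with variance $1$. Let $\Delta(\theta)$ be the absolute difference of their characteristic functions. We use the identity
\[
\psi(x)=\frac4\pi\int_0^\infty\frac{\theta x-\sin\theta x}{\theta^3}\,d\theta ,
\]
whose integrand has constant sign for each $x$, so that Fubini's theorem applies. For symmetric $X$ we have $\EE\sin\theta(\alpha+X)=\sin(\theta\alpha)\,\EE\cos\theta X$. The quantity to be bounded is therefore at most
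\begin{equation}\label{eq:fourier}
\frac{4|\alpha|}{\pi}\int_0^\infty\frac{\Delta(\theta)}{\theta^2}\,d\theta .
\end{equation}

We claim that $\Delta(\theta)\le5\eta^2$ for $0\le\theta\le1/\eta$. Call $u$ good if $\|b(u)\|_2\le1/\eta$ and $\|b(u)\|_\infty<\eta^4$. By Markov's inequality and Lemma~\ref{lem:spread}, the remaining $u$ have probability at most $2\eta^2$, so they contribute at most $4\eta^2$ to $\Delta(\theta)$. For good $u$, the vector $v:=\theta b(u)$ has $\|v\|_2\le\eta^{-2}$ and $\|v\|_\infty\le\eta^3$. The first $t$ moments of $\la v,y\ra$ agree with those for fully independent signs, and the $t$th is at most $(t-1)!!\,\|v\|_2^t$. Taylor's theorem gives
\[
\Big|\EE\cos\la v,y\ra-\prod_a\cos v_a\Big|\le\frac{2\,(t-1)!!\,\|v\|_2^t}{t!}\le2\Big(\frac{e\|v\|_2^2}{t}\Big)^{t/2}\le2\cdot2^{-4\eta^{-4}}\le\frac{\eta^2}2 .
\]
Since $|\cos x-e^{-x^2/2}|\le x^4/8$ for all real $x$, we also have
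\[
\Big|\prod_a\cos v_a-e^{-\|v\|_2^2/2}\Big|\le\frac18\|v\|_\infty^2\|v\|_2^2\le\frac{\eta^2}8 .
\]
This proves the claim.

Finally, both characteristic functions lie in $[1-\theta^2/2,1]$ and in $[-1,1]$, so $\Delta(\theta)\le\min\{\theta^2/2,2\}$. Splitting the integral in \eqref{eq:fourier} at $\eta$ and $1/\eta$ bounds it by $\eta/2+5\eta+2\eta$. Hence \eqref{eq:fourier} is at most $10\eta|\alpha|\le5\eta(\alpha^2+1)$.
\end{proof}

\noindent
Encoding consistency by linear constraints, and then using sums of random signs to tell basis vectors from spread vectors, is the approach of \cite{GRSW16,BRS17}. Those works begin from Smooth Label Cover. Lemma~\ref{lem:spread} takes its place here and keeps $k$ polynomial in $1/\kappa$ and $1/\eta$, as Section~\ref{sec:protocol} requires.

\section{Tight Hardness of Non-Negative PCA}\label{sec:pca}

If $X_1,\dots,X_r$ are independent uniform signs, then $\prod_i(1+X_i)$ is a multiple of the indicator of a rare event. Deleting its constant term barely changes it in relative $L^2$ norm. We build a subspace that contains the remaining terms when $\Phi$ is satisfiable.

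Let $Z:=Q\times\Omega$. Take $rm$ independent uniform \emph{registers} $(u_\ell,\omega_\ell)\in Z$, and write $y_\ell:=y(\omega_\ell)$. Partition $[rm]$ into blocks $B_1,\dots,B_r$ of size $m$, and put $B_S:=\bigcup_{i\in S}B_i$.

\begin{definition}[The subspace $V$]
For nonempty $S\subseteq[r]$, let $V_S$ consist of the functions on $Z^{rm}$ of the form
\begin{equation}\label{eq:TS}
T_S=\Big\la b_S\big((u_\ell)_{\ell\in B_S}\big),\ \bigotimes_{\ell\in B_S}y_\ell\Big\ra ,
\end{equation}
where $b_S\in\sB^{\otimes B_S}$ is invariant under all permutations of its $|B_S|$ tensor factors. Let $V:=\bigoplus_{S\ne\emptyset}V_S$, and let $P_V$ be the orthogonal projector onto $V$.
\end{definition}

\noindent
The $y_\ell$ have mean zero and identity covariance, so the spaces $V_S$ are orthogonal to each other and to the constants. In this section $\|T\|^2:=\EE\,T^2$ for a random variable $T$. Rescaling the norm in this way does not affect $P_V$.

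\begin{theorem}\label{thm:balanced}
Let $r\ge1$ and $\kappa,\varepsilon\in(0,1)$. Put $m=\lceil48r^4/\varepsilon^4\rceil$ and $\eta=\varepsilon/(10rm)$, and take $k,t$ as in Theorem~\ref{thm:gaussian}.
\begin{enumerate}
\item[(a)] If $\Phi$ is satisfiable, then $\lambda^+(P_V)\ge1-2^{-r}$.
\item[(b)] If $\Phi$ is $\kappa$-unsatisfiable, then $\big|\|T^+\|^2-\|T^-\|^2\big|\le\varepsilon\|T\|^2$ for every $T\in V$. Consequently $\lambda^+(P_V)\le(1+\varepsilon)/2$.
\end{enumerate}
\end{theorem}

We will replace the $y_\ell$ by Gaussian vectors and then show that the terms $T_S$ can be negated, a group at a time, with little effect on $\EE\,\psi$. The following inequality is what separates Gaussians from signs. For uniform signs its factor $\sqrt{ed}$ would have to be $d$, as the parity function shows.

\begin{lemma}\label{lem:influence}
Let $d\ge2$, and let $f=\sum_{I\subseteq[d]}c_I\prod_{j\in I}x_j$ with $x_1,\dots,x_d$ independent standard Gaussians. Then
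\[
\sum_{j=1}^d\big(\EE|\partial_jf|\big)^2\le\sqrt{ed}\;\EE f^2 .
\]
\end{lemma}
\begin{proof}
Let $\beta:=d^{-1/2}$ and $W_j:=\exp(\frac\beta2\sum_{j'\ne j}x_{j'}^2)$. Distinct multilinear monomials remain orthogonal under the weight $W_j^{-1}$. By Cauchy--Schwarz and a Gaussian integration,
\[
\big(\EE|\partial_jf|\big)^2\le\EE[W_j]\cdot\EE\big[(\partial_jf)^2W_j^{-1}\big]=(1-\beta^2)^{-(d-1)/2}\sum_{I\ni j}c_I^2(1+\beta)^{-(|I|-1)} .
\]
The prefactor is at most $\sqrt e$. Sum over $j$, and use $(1+\beta)^{|I|-1}\ge1+\beta(|I|-1)\ge\beta|I|$.
\end{proof}

\begin{proposition}\label{prop:gaussian-balanced}
Let $G_S$ be \eqref{eq:TS} with the $y_\ell$ replaced by independent standard Gaussian vectors $g_\ell$, and let $G:=\sum_{S\neq\emptyset}G_S$. Then
\[
|\EE\,\psi(G)|\le r\delta\|G\|^2,\qquad\text{where }\delta:=\Big(\frac e{m+1}\Big)^{1/4}.
\]
\end{proposition}
\begin{proof}
For $i\in[r]$ and $j<i$, define
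\[
F_i:=\sum_{\min S=i}G_S,\qquad F_{j,i}:=\sum_{\min S=j,\ i\in S}G_S .
\]
The $G_S$ are orthogonal, so $\sum_i\|F_i\|^2=\|G\|^2$ and $\|F_{j,i}\|\le\|F_j\|$. Write $\nabla_\ell$ for the gradient with respect to $g_\ell$.

We first show that, for $j<i$ and $\ell\in B_i$,
\begin{equation}\label{eq:gradients}
\EE\big|\la\nabla_\ell F_i,\nabla_\ell F_{j,i}\ra\big|\le\delta\,\|F_i\|\,\|F_{j,i}\| .
\end{equation}
Let $J:=B_j\cup\{\ell\}$, and condition on all $(u_h,g_h)$ with $h\notin J$. Since $F_i$ does not involve the block $B_j$, it becomes $\la b(u_\ell),g_\ell\ra$ for a fixed map $b:Q\to\RR^\Lambda$. Write $b(u)=\|b(u)\|_2\,\phi(u)$ with $\phi(u)$ a unit vector. Meanwhile $F_{j,i}$ becomes a function $F$ of $(u_h,g_h)_{h\in J}$. Every $S$ that occurs in $F_{j,i}$ has $J\subseteq B_S$. So $F$ is linear in each $g_h$ and is invariant under permutations of these $m+1$ pairs.

For $h\in J$ put $D_h:=\la\phi(u_h),\nabla_hF\ra$. Fix the $u_h$, and fix the component of each $g_h$ orthogonal to $\phi(u_h)$. Then $F$ is a multilinear polynomial in the independent standard Gaussians $\la\phi(u_h),g_h\ra$, and its partial derivatives are the $D_h$. Apply Lemma~\ref{lem:influence}, and average over the orthogonal components using Jensen's inequality. This gives
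\[
\sum_{h\in J}\big(\EE_g|D_h|\big)^2\le\sqrt{e(m+1)}\;\EE_gF^2 .
\]
After averaging over the $u_h$, the $m+1$ terms on the left are equal by permutation invariance. Hence $\EE_u(\EE_g|D_\ell|)^2\le\delta^2\,\EE_{u,g}F^2$, and
\[
\EE_{u,g}\big|\la b(u_\ell),\nabla_\ell F\ra\big|=\EE_u\big[\|b(u_\ell)\|_2\;\EE_g|D_\ell|\big]\le\delta\,\|b\|\,\big(\EE_{u,g}F^2\big)^{1/2}.
\]
Here $\|b\|^2$ and $\EE_{u,g}F^2$ are the conditional second moments of $F_i$ and $F_{j,i}$. Removing the conditioning with Cauchy--Schwarz proves \eqref{eq:gradients}.

Next we pass from $G$ to $-G$ through
\[
G^{(i)}:=-F_1-\dots-F_i+F_{i+1}+\dots+F_r,\qquad 0\le i\le r .
\]
Fix $i\ge1$ and $\ell\in B_i$, and condition on everything except $g_\ell$. Both $G^{(i-1)}$ and $G^{(i)}$ are then Gaussian. Their means agree, because their difference $2F_i$ is linear in $g_\ell$. Their variances are
\[
\Big\|\nabla_\ell F_i-\sum_{j<i}\nabla_\ell F_{j,i}\Big\|_2^2\qquad\text{and}\qquad\Big\|\nabla_\ell F_i+\sum_{j<i}\nabla_\ell F_{j,i}\Big\|_2^2 .
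\]
For a Gaussian $X$ with fixed mean, the derivative of $\EE\,\psi(X)$ with respect to the variance is $\frac12\EE\,\psi''(X)=\EE\sgn(X)\in[-1,1]$. So \eqref{eq:gradients} gives
\[
\big|\EE\,\psi(G^{(i-1)})-\EE\,\psi(G^{(i)})\big|\le4\sum_{j<i}\EE\big|\la\nabla_\ell F_i,\nabla_\ell F_{j,i}\ra\big|\le4\delta\sum_{j<i}\|F_i\|\,\|F_j\| .
\]
We sum over $i$. Since $\psi$ is odd, the result is $2|\EE\,\psi(G)|\le2\delta(\sum_i\|F_i\|)^2\le2r\delta\|G\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
For (a), take $b$ from Theorem~\ref{thm:gaussian}(a) and put $X_i:=\prod_{\ell\in B_i}\la b(u_\ell),y_\ell\ra$. These are independent uniform signs. The choice $b_S=b^{\otimes B_S}$ shows that $\prod_{i\in S}X_i\in V_S$. The function $x:=2^{-r/2}\prod_i(1+X_i)$ is non-negative and has norm $1$, and $P_Vx=x-2^{-r/2}$. Thus $\|P_Vx\|^2=1-2^{-r}$.

For (b), let $T\in V$, and replace the $y_\ell$ by $g_\ell$ one register at a time. Every intermediate random variable has second moment $\|T\|^2$, since $y_\ell$ and $g_\ell$ have the same mean and covariance. At step $\ell$, condition on the other registers. The random variable then changes from $\alpha+\la b(u_\ell),y_\ell\ra$ to $\alpha+\la b(u_\ell),g_\ell\ra$. Here $\alpha$ collects the terms with $\ell\notin B_S$, so it does not depend on $u_\ell$. The map $b$ is a linear combination of one-register restrictions of the $b_S$, so it lies in $\sB$. Theorem~\ref{thm:gaussian}(b) therefore applies. As $\alpha^2+\|b\|^2$ has expectation $\|T\|^2$, each step changes $\EE\,\psi$ by at most $5\eta\|T\|^2$. Together with Proposition~\ref{prop:gaussian-balanced}, this gives
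\[
\big|\|T^+\|^2-\|T^-\|^2\big|=|\EE\,\psi(T)|\le(5\eta rm+r\delta)\|T\|^2\le\varepsilon\|T\|^2 .
\]
Finally, let $x\ge0$ have norm $1$ and put $T:=P_Vx$. Then
\[
\|T\|^2=\la x,T\ra\le\|T^+\|\le\sqrt{(1+\varepsilon)/2}\;\|T\|,
\]
so $\la x,P_Vx\ra=\|T\|^2\le(1+\varepsilon)/2$.
\end{proof}

\noindent
The replacement step is Lindeberg's method, in the form used for invariance principles in \cite{MOO10}. Part (a) relies on a centered sparse indicator being nearly non-negative, a fact that \cite{BKW20} used to plant solutions in random instances of non-negative PCA.

\begin{corollary}\label{cor:pca}
For every $\varepsilon\in(0,\frac14)$, given a rational orthogonal projection matrix $P$, it is $\NP$-hard to distinguish $\lambda^+(P)\ge1-\varepsilon$ from $\lambda^+(P)\le\frac12+\varepsilon$.
\end{corollary}
\begin{proof}
By the PCP theorem \cite{AS98,ALMSS98}, there is a constant $\kappa>0$ for which it is $\NP$-hard to distinguish satisfiable from $\kappa$-unsatisfiable formulas. Apply Theorem~\ref{thm:balanced} with $2^{-r}\le\varepsilon$. The parameters $r,m,k,t$ are constants, so $|Z|^{rm}$ is polynomial in $|U|$. Rational linear algebra computes a basis of $V$, and then $P_V$, in polynomial time.
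\end{proof}

\section{Single-Proof Protocol for $\NEXP$}\label{sec:protocol}

We now apply the construction to formulas of exponential size.

\begin{theorem}\label{thm:nexp}
For every integer-valued polynomial $p=p(n)\ge4$, we have $\NEXP=\QMA^+_{1-2^{-p},\ 1/2+1/p}$.
\end{theorem}

The formulas come from the following PCP, whose simple queries let us list the occurrences of a variable.

\begin{proposition}[\cite{BV14}]\label{prop:pcp}
Fix a language in $\NEXP$. From an input of length $n$, one can compute in time $\poly(n)$ a 3CNF formula $D$ on $q$ variables and maps $\pi_1,\dots,\pi_q:\{0,1\}^d\to\{0,1\}^{d'}$, with $q,d,d'\le\poly(n)$, such that the following hold. Every output bit of every $\pi_j$ is a constant, an input bit, or the negation of an input bit. On a yes-instance, some assignment $x$ to $\{0,1\}^{d'}$ satisfies $D(x_{\pi_1(z)},\dots,x_{\pi_q(z)})$ for all $z\in\{0,1\}^d$. On a no-instance, every assignment does so for at most half of all $z$.
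\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:nexp}]
A $\NEXP$ machine can guess a proof to sufficient precision and simulate the verifier, which gives one inclusion.

For the other, repeat literals and clauses so that every clause of $D$ has three literals and the number $|D|$ of clauses is a power of two. Let $\Phi$ be the conjunction of $D(x_{\pi_1(z)},\dots,x_{\pi_q(z)})$ over all $z$. It is satisfiable on a yes-instance, and $\kappa$-unsatisfiable with $\kappa=1/(2|D|)$ on a no-instance. Each set $\pi_j^{-1}(i)$ is empty or a subcube. So in time $\poly(n)$ we can count the occurrences $(u,\nu)$ of a variable $i$, and convert in both directions between an occurrence and its rank among them.

Apply Theorem~\ref{thm:balanced} with $r=p+1$ and $\varepsilon=1/p$. All of $r,m,k,t$ are polynomial in $n$, so $V$ is a space of states on $\poly(n)$ qubits. It suffices to build a verifier whose acceptance operator is within $2^{-p-1}$ of $P_V$. Its completeness is then at least $1-2^{-p}$, and its soundness is at most $\frac12+\frac1{2p}+2^{-p-1}\le\frac12+\frac1p$.

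Call a subspace \emph{testable} if the projective measurement onto it can be performed coherently, to any error $\zeta$, by uniform circuits of size $\poly(n,\log(1/\zeta))$. Unitaries of constant size, classical bijections that are efficient in both directions, and the preparation of a uniform superposition over an interval of integers can all be implemented at this cost.

We first check that $\sB_1$ is testable. The constant function and the nine functions $a\mapsto a_{\nu\mu}$ are orthogonal on $A$. Indeed, negating two entries in one row preserves $A$, and each multilinear monomial of degree one or two is negated by some such move. We may therefore apply a fixed orthogonal map to the nine label qubits that sends these ten functions, once normalized, to basis states $|0\ra$ and $|\nu,\mu\ra$. We choose it to send their orthogonal complement in $\RR^A$ to the span of $R-10$ further basis states, which we call \emph{free}. Next we multiply $|u\ra|\nu,\mu\ra$ by $\sigma(u,\nu)$ and relabel it as $|i,\mu\ra|j\ra$, where $i=i(u,\nu)$ and $j$ is the rank of this occurrence. By \eqref{eq:consistent}, the image of $\sB_1$ is spanned by
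\begin{itemize}
\item the uniform superposition of $|u\ra|0\ra$ over $u\in U$;
\item for each $(i,\mu)$, the uniform superposition of $|i,\mu\ra|j\ra$ over the ranks $j$ of occurrences of $i$;
\item all basis states with a free label.
\end{itemize}
To test this span, we undo the preparation of the relevant uniform superposition, controlled on the type of the label and on $(i,\mu)$, and check for the zero state.

Testing each factor shows that $\sB$ is testable. The same then holds for the space $H$ of functions $(u,\omega)\mapsto\la b(u),y(\omega)\ra$ with $b\in\sB$. This is because $H$ is obtained from $\sB$ by appending zero qubits, computing $|a\ra|0\ra\mapsto|\code(a)\ra$, and applying Hadamard gates. The computation is reversible since $\code(a)$ contains $a$.

The verifier now acts on the $rm$ registers of the proof as follows.
\begin{enumerate}
\item Measure whether each register is in the uniform superposition over $Z$. Reject unless the set of registers with a negative outcome is $B_S$ for some nonempty $S$.
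\item Test that each register in $B_S$ lies in $H$.
\item Test that the registers in $B_S$ jointly lie in their symmetric subspace, which is testable by \cite{BBD97}. Accept if all tests pass.
\end{enumerate}
The space $H$ is orthogonal to the uniform superposition, and the projectors in the last two steps commute. So the product of the projectors along the branch $S$ is $P_{V_S}$. The acceptance operator is $\sum_{S\ne\emptyset}P_{V_S}=P_V$, up to an error that can be made smaller than $2^{-p-1}$ at polynomial cost.
\end{proof}

\noindent
Projections onto symmetric subspaces are also central to the amplification in \cite{Miy26}. There they are applied across two unentangled proofs and are analyzed with a de Finetti theorem. In our argument, symmetry enters only through the averaging that proves \eqref{eq:gradients}.

\begin{corollary}\label{cor:many}
For all integer-valued polynomials $K\ge1$ and $p\ge4$, we have $\NEXP=\QMA^+_{c,s}(K)$ with $c=1-2^{-p}$ and $s=2^{-K}(1+1/p)$.
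\end{corollary}
\begin{proof}
Run the verifier of Theorem~\ref{thm:nexp} with parameter $4Kp$ on each proof, and accept if every run accepts. The completeness error is at most $K2^{-4Kp}\le2^{-p}$. The proofs are unentangled, so the soundness is at most $2^{-K}(1+\frac1{2Kp})^K\le2^{-K}(1+1/p)$. Containment in $\NEXP$ follows by simulation as before.
\end{proof}

\section{Location of the Threshold}\label{sec:phase}

It remains to show that the range of parameters reached by Theorem~\ref{thm:nexp} cannot be enlarged, even to its boundary, unless $\PSPACE=\NEXP$.

\begin{theorem}\label{thm:phase}
Let $0<s<c\le1$ be rational constants.
\begin{enumerate}
\item[(a)] If $c<\min\{1,2s\}$, then $\QMA^+_{c,s}=\NEXP$.
\item[(b)] If $c\ge\min\{1,2s\}$, then $\QMA^+_{c,s}\subseteq\PSPACE$.
\item[(c)] If $c>2s$, then $\QMA^+_{c,s}\subseteq\QMA$, with equality when $c<1$.
\end{enumerate}
\end{theorem}
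\begin{proof}
For (a), choose a dyadic rational $\gamma$ with $c<\gamma<\min\{1,2s\}$. Run the verifier of Theorem~\ref{thm:nexp} with probability $\gamma$, and reject otherwise. For a large constant $p$ we have $\gamma(1-2^{-p})\ge c$ and $\gamma(\frac12+\frac1p)\le s$. Containment in $\NEXP$ again follows by simulation.

For (b) and (c), let the proof have $q$ qubits and let $M$ be the real part of the acceptance operator. On a no-instance, Proposition~\ref{prop:two} gives
\begin{equation}\label{eq:no}
\lambda_{\max}(M)\le\min\{1,2s\}.
\end{equation}

For (c), run either the verifier or its complex conjugate, each with probability $\frac12$. The new acceptance operator is $M$. By \eqref{eq:no} this is a $\QMA$ verifier with completeness $c$ and soundness $2s<c$. The reverse inclusion is as in \cite{BFM24}. By \cite{GKS15}, every problem in $\QMA$ has a verifier that is sound against all states and whose honest proof is a uniform superposition over a subset. Repetition of that verifier reaches any constants $0<s<c<1$.

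For (b), put $N:=M/c$. Its entries are rationals with a common denominator of $\poly(n)$ bits, and each can be computed in polynomial space by summing over computation paths. The characteristic polynomial of an integer matrix can be computed in space polylogarithmic in the size of its description \cite{BCP83,Ber84}. From the signs of the coefficients for $I-N$, we decide in polynomial space whether $N\preceq I$. If this fails we accept, which is correct by \eqref{eq:no}.

Suppose then that $0\preceq N\preceq I$. Let $x_0$ be the all-ones vector, and put $x_{j+1}:=(Nx_j)^+$. On a yes-instance some unit vector $w\ge0$ has $w^\top Nw\ge1$, which forces $Nw=w$. Then $\la w,x_{j+1}\ra\ge\la w,Nx_j\ra=\la w,x_j\ra$, so $\|x_j\|\ge\la w,x_0\ra\ge1$ for all $j$. On a no-instance, since $x_j\ge0$,
\[
\|x_{j+1}\|^2\le x_j^\top N^2x_j\le x_j^\top Nx_j\le\frac sc\,\|x_j\|^2 .
\]
Fix $J=O(q)$ with $2^q(s/c)^J<1$. We accept exactly when $\|x_J\|^2\ge1$. The entries of $x_0,\dots,x_J$ have $\poly(n)$ bits, so a recursion of depth $J$ computes $\|x_J\|^2$ exactly in polynomial space.
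\end{proof}

\begin{question}[The boundary]
Theorem~\ref{thm:phase} places the classes with $c=2s$, and those with $c=1$ and $s\ge\frac12$, inside $\PSPACE$, but it does not identify them. Are they equal to $\QMA$? It would also be interesting to know whether the soundness in Theorem~\ref{thm:nexp} can be brought exponentially close to $\frac12$.
\end{question}

\end{document}
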